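# Periodic self-maps of spectral Jones–Wenzl projectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoffregen and Willis lifted the categorified Jones–Wenzl projector to a module $\mathcal P_n$ over the spectral arc algebra. They conjectured that some power of Hogancamp's periodicity map $U_n$ lifts to a self-map of $\mathcal P_n$, and proved this for $n=2,3$. We prove the conjecture for all $n$. We deduce that a nonzero polynomial multiple of every Jones–Wenzl projector is realized by a finite spectral module. We also show that, for each colored link, all Steenrod operations of sufficiently large degree vanish on its colored Khovanov homology, uniformly in the prime and the quantum degree.

## 1. Introduction

Let $P_n$ be the Cooper–Krushkal categorification [CK] of the Jones–Wenzl projector $p_n$. Hogancamp [H] constructed chain maps
$$U_j:\Sigma^{2j-2}q^{2j}P_n\to P_n\qquad(1\le j\le n),$$
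over which colored Khovanov homology is finitely generated. Stoffregen and Willis [SW] lifted $P_n$ to a module $\mathcal P_n$ over the spectral arc algebra $\mathcal H_{2n}$ of Lawson–Lipshitz–Sarkar [LLS1]. They showed that its endomorphism spectrum is, up to a shift, the Khovanov spectrum of $T(n,\infty)$. We say that a chain map *lifts* if it is induced, up to homotopy, by a map of spectral modules.

**Previous results.** By [SW, Theorem 1.4], the map $U_2$ lifts on two strands. On three strands $U_3$ does not lift, but $U_3^2$ does. The last statement rests on computer calculations of Lobb–Orson–Schütz [LOS].

For $n\ge4$, it is observed in [SW, §8] that a nonzero integer multiple of each $U_n^k$ lifts. To my knowledge, no power of $U_n$ itself was known to lift for any $n\geq4$. Conjecture 1 of [SW] asserts that some power always does. It is proposed there as a form of the question whether a polynomial multiple of $p_n$ is realized by a finite spectral module.

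**New results.** Let $N_n$ be the product of the primes $p\le (n+1)/2$.

**Theorem A.** *For every $n\ge2$ there is a power $k$ of $N_n$ such that, for each $2\le j\le n$, the map $U_j^k$ lifts to a map of $\mathcal H_{2n}$-modules*
$$v_j:\Sigma^{(2j-2)k}q^{2jk}\mathcal P_n\to\mathcal P_n .$$
*In particular, Conjecture 1 of [SW] holds for every $n$.*

**Theorem B.** *With $k$ and $v_j$ as above, the vertical composite*
$$\mathcal Q_n=\bigotimes_{j=\lceil n/2\rceil+1}^{n}\operatorname{Cone}(v_j)$$
*is equivalent to a finite cell $\mathcal H_{2n}$-module. Its Euler characteristic is*
$$\prod_{j=\lceil n/2\rceil+1}^n(1-q^{2jk})\,p_n .$$

**Theorem C.** *Let $X=\bigvee_j X^j$ be the colored Khovanov spectrum [LOS, W] of any colored link, decomposed by quantum degree. There are positive integers $N_X$ and $D_X$, independent of $j$, with the following properties.*

1. *Every class in $N_X\cdot H_*(X^j;\mathbb Z)$ is spherical, and $X^j[1/N_X]$ is a wedge of spheres with $N_X$ inverted.*
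2. *For every prime $p$, every mod $p$ Steenrod operation of degree greater than $D_X$ vanishes on $H^*(X^j;\mathbb F_p)$.*

Our proof uses the nilpotence theorem and does not determine the least $k$. We do not claim that $\mathcal Q_n$ is independent of the chosen lifts.

**Method.** Put $m=\lfloor n/2\rfloor$. We form an object $A$ from $\mathcal P_n$ by killing all endomorphisms of $\mathcal P_m$ of positive quantum degree. This $m$ is large enough that the obstruction to lifting $U_n$ vanishes in $A$. It is also small enough that $\mathcal P_n$ is a retract of an object finitely built from $A$. We descend a power of the resulting self-map from $A$ to $\mathcal P_n$, first in complex bordism and then in homotopy.

The descent argument adapts the binomial and thick subcategory arguments of Hopkins–Smith [HS]; compare also descent up to nilpotence [M].

## 2. Conventions and known results

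We use the grading conventions of [SW]. Bidegrees are written $(t,j)$, where $t$ is the homological degree and $j$ is the quantum degree, or *weight*. A spectrum is *$b$-connective*, for $b\in\mathbb R$, if $\pi_t=0$ for $t<b$. A finite spectrum has *dimension at most $b$* if it has a CW structure with no cells above dimension $b$. Equivalently, its integral cohomology vanishes above degree $b$.

Let $\mathcal M_n$ be the stable $\infty$-category of graded $\mathcal H_{2n}$-modules. It is compactly generated by the shifts of the modules of circle-free flat $(n,n)$-tangles $\delta$. Write $1_n$ for the identity tangle. Define graded spectra
$$\operatorname{Hom}(M,M')_j=\operatorname{map}(q^jM,M'),\qquad |M|=\operatorname{Hom}(1_n,M),\qquad R(n)=\operatorname{Hom}(\mathcal P_n,\mathcal P_n).$$
We use the notation $\operatorname{Hom}$ and $|-|$ for chain complexes too.

We use the following known results.

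**(F1) Gluing** ([LLS1], [LLS2, §4], [SW, §4.1]). Vertical composition $\otimes$, the functor $-\sqcup1_r$ adding $r$ strands, and the partial trace $\operatorname{Tr}$ are derived smash products with graded multimodules. They are therefore enriched in graded spectra and preserve colimits in each variable. There are natural associativity and unit equivalences for $\otimes$, and natural equivalences
$$(M\otimes M')\sqcup1_r\simeq(M\sqcup1_r)\otimes(M'\sqcup1_r),\qquad |M|\simeq|q\operatorname{Tr}M|.$$
We need no coherence among these equivalences.

The chains functor $C_*$ takes values in the derived category of graded modules over Khovanov's arc algebra $H_{2n}$. It preserves colimits and commutes with all these operations and with $|-|$.

**(F2) Projectors** ([SW, §§4.3, 5]). There is a map $1_n\to\mathcal P_n$ whose cone is a colimit of shifts of non-identity diagrams. For $\delta\ne1_n$ we have
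$$\delta\otimes\mathcal P_n\simeq\mathcal P_n\otimes\delta\simeq0,\qquad \operatorname{Hom}(\delta,\mathcal P_n)\simeq0 .$$
Moreover, $\mathcal P_n\otimes(\mathcal P_m\sqcup1_{n-m})\simeq\mathcal P_n$ for $m\le n$, each $R(n)_j$ is a finite spectrum, and $C_*\mathcal P_n\simeq P_n$.

**(F3) Two models for $P_n$** ([R], [CK]; see [SW, §§5–6]). Let $e_i$ be the elementary turnback. Normalize the left-handed crossing complex as $\tau_i=\operatorname{Cone}(qe_i\to1)$, and let $\Theta_r$ be the resulting full twist complex on $r$ strands. The inclusion $1_r\to\Theta_r$ gives
$$P_r\simeq\operatorname{hocolim}_k\Theta_r^{\otimes k}.$$

For $r\ge2$, the complex $P_r$ also has an exhaustive increasing filtration whose first step is $(P_{r-1}\sqcup1_1)\otimes\tau_{r-1}$. The other layers are shifts of
$$(P_{r-1}\sqcup1_1)\otimes e_{r-1}e_{r-2}\cdots e_s\qquad(1\le s\le r-1).$$
Those with $s=r-1$ occur once with each of the shifts $\Sigma^{(2r-2)k}q^{2rk-1}$ and $\Sigma^{(2r-2)k+1}q^{2rk+1}$, for $k\ge1$.

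**(F4) The polynomial action** ([H]; see its §§1.1–1.3). There is a model of $P_n$ on which $\mathbb Z[u_1,\dots,u_n]$ acts, with $u_j$ acting as $U_j$. Its endomorphism complex deformation retracts, equivariantly for postcomposition, onto
$$W_n=\mathbb Z[u_1,\dots,u_n]/(u_1^2)\otimes\Lambda[\xi_2,\dots,\xi_n],$$
with a $\mathbb Z[u_1,\dots,u_n]$-linear differential. Here
$$\deg u_j=(2j-2,2j),\qquad \deg\xi_j=(2j-1,2j+2).$$
In addition:

- For $2\le j\le n$, the map $U_j$ on $P_n\simeq P_n\otimes(P_j\sqcup1_{n-j})$ is induced, up to sign, by $U_j$ on $P_j$.
- The complex $\bigotimes_{j=2}^n\operatorname{Cone}(U_j)$ is equivalent to a finite complex of diagrams.
- Colored Khovanov homology is finitely generated over the polynomial ring on the $U_j$, with one set of variables for each link component.

**(F5) The nilpotence theorem** ([DHS]). For any ring spectrum $\Gamma$, every homogeneous element in the kernel of $\pi_*\Gamma\to MU_*\Gamma$ is nilpotent.

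### Formal consequences

Let $\mathcal C_n\subset\mathcal M_n$ be the localizing subcategory generated by the $q^j\mathcal P_n$. By (F2) and compactness of the diagrams, for $M\in\mathcal C_n$ there are natural equivalences
$$\mathcal P_n\otimes M\simeq M\simeq M\otimes\mathcal P_n,\qquad\operatorname{Hom}(\mathcal P_n,M)\simeq|M|.$$
In particular, $|M|\simeq0$ implies $M\simeq0$. The category $\mathcal C_n$ is closed under $\otimes$. For $m\le n$, the functor
$$\Psi:\mathcal C_m\to\mathcal C_n,\qquad\Psi(M)=\mathcal P_n\otimes(M\sqcup1_{n-m}),$$
preserves colimits and sends $\mathcal P_m$ to $\mathcal P_n$. It satisfies $\Psi(M\otimes M')\simeq\Psi M\otimes\Psi M'$ naturally.

Since $R(n)\simeq|\mathcal P_n|$, the chains functor identifies the ring $H_*R(n)$ with $H_*\operatorname{Hom}(P_n,P_n)$. Thus a chain map lifts exactly when its class is in the Hurewicz image. We write $u_j$ for the class of $U_j$. The bidegrees in $W_n$ give
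$$R(n)_j\simeq0\ \ (j<0),\qquad R(n)_0\simeq\mathbb S,\qquad R(n)_j\text{ is }(j/2-1)\text{-connective}.\tag{2.1}$$

For $M\in\mathcal C_n$, the functor $-\otimes M$ gives a ring map
$$\zeta_M:R(n)\to\operatorname{Hom}(M,M).$$
These maps are *central* in the following sense. The two maps of spectra
$$R(n)_i\wedge\operatorname{Hom}(M,M')_j\to\operatorname{Hom}(M,M')_{i+j}\tag{2.2}$$
given by postcomposition with $\zeta_{M'}$ and by precomposition with $\zeta_M$ are homotopic. Indeed, both are the map induced by the bifunctor $\otimes$.

Since $-\otimes\mathcal P_n\simeq\mathrm{id}$ on $\mathcal C_n$, the map $\zeta_{\mathcal P_n}$ is conjugation by a unit of $\pi_0R(n)_0=\mathbb Z$. It is therefore homotopic to the identity.

An object is *finitely built from $A$* if it is a finite iterated extension of shifts $\Sigma^aq^bA$. Equivalently, it is obtained from $0$ by finitely many steps of the form $M'\mapsto\operatorname{fib}(M'\to\Sigma^aq^bA)$.

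## 3. A lifting criterion

In this section we write $\mathcal P=\mathcal P_n$ and $R=R(n)$.

**Theorem 3.1.** *Let $\alpha:\mathcal P\to A$ be a map in $\mathcal C_n$, and let $u\in H_d(R_w)$ with $d$ even. Assume:*

1. *The map $\alpha\otimes A:\mathcal P\otimes A\to A\otimes A$ has a left homotopy inverse.*
2. *$\mathcal P$ is a retract of an object finitely built from $A$.*
3. *There are real numbers $\sigma,\kappa$ with $d-2<\sigma w$ such that $\operatorname{Hom}(A,A)_j$ is $(\sigma j-\kappa)$-connective for all $j$.*
4. *$|A|_w$ is $(d-1)$-connective.*

*Suppose that $R_w$ is $b$-connective. Let $N\geq1$ be divisible by every prime $p$ with $2p-2\le d-b$. Then, for some power $k$ of $N$, there is a class in $\pi_{kd}(R_{kw})$ whose Hurewicz image equals $u^k$ after inverting $N$.*

For $\Bbbk=\mathbb S$ or $MU$, put
$$\Bbbk(M,M')=\bigoplus_{t,j}\pi_t\big(\Bbbk\wedge\operatorname{Hom}(M,M')_j\big).$$
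These groups compose associatively. They take fibre sequences in either variable to long exact sequences.

If $x\in\pi_*(R)[1/N]$ has even homological degree, write $x_M$ for the image of $\zeta_M(x)$ in $\Bbbk(M,M)[1/N]$. By (2.2), we have $x_{M'}h=hx_M$ for all $h\in\Bbbk(M,M')[1/N]$.

An operator is *locally nilpotent* if each element is killed by some power of it.

**Lemma 3.2.** *Assume hypothesis 2. Let $x\in\pi_*(R)[1/N]$ and $f\in\Bbbk(A,A)$ be homogeneous of the same bidegree, with even homological degree. Suppose that $f=x_A$ after inverting $N$, and that $h\mapsto fh-hf$ is locally nilpotent on $\Bbbk(A,A)$. Then there are a power $k$ of $N$ and a homogeneous $v\in\Bbbk(\mathcal P,\mathcal P)$ such that*
$$v=x^k\ \text{ after inverting }N,\qquad\text{and}\qquad\alpha v=f^k\alpha\ \text{ in }\Bbbk(\mathcal P,A).$$

*Proof.* Throughout, $k$ and $l$ denote powers of $N$. Call $\phi\in\Bbbk(M,M)$, of the same bidegree as $x^k$, *good of exponent $k$* if:

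- $\phi=x_M^k$ after inverting $N$;
- the operator $\Delta_\phi(h)=f^kh-h\phi$ is locally nilpotent on $\Bbbk(M,A)$.

*Step 1. If $\phi$ is good of exponent $k$, then $\phi^l$ is good of exponent $kl$. Moreover, each $h\in\Bbbk(M,A)$ satisfies $f^{kl}h=h\phi^l$ for large $l$.*

Let $\mathsf L$ be postcomposition with $f^k$, and let $\mathsf R$ be precomposition with $\phi$. These operators commute, so $\Delta_\phi=\mathsf L-\mathsf R$ divides $\mathsf L^l-\mathsf R^l$. This proves the first claim.

For the second, write
$$(\mathsf L^l-\mathsf R^l)h=\sum_{i=1}^{l}\binom li\mathsf R^{\,l-i}\Delta_\phi^ih.$$
Only finitely many $\Delta_\phi^ih$ are nonzero. By centrality of $x$, those with $i\geq1$ are all killed by some power $N^a$. For fixed $i\geq 1$, the integer $\binom li=\frac li\binom{l-1}{i-1}$ is divisible by $N^a$ once $l$ is a large power of $N$. The sum then vanishes.

*Step 2. Every object finitely built from $A$ has a good endomorphism.*

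This is clear for $0$. Consider a fibre sequence
$$\Sigma^{-1}A'\xrightarrow{\iota}M\xrightarrow{\pi}M'\xrightarrow{h}A',$$
where $A'$ is a shift of $A$ and $M'$ has a good endomorphism $\phi'$ of exponent $k$. We also write $f$ for its shifts. By Step 1, we may assume that $f^kh=h\phi'$.

Call $\psi\in\Bbbk(M,M)$ a *filler* of $(f^k,\phi')$ if
$$\psi\iota=\iota f^k,\qquad\pi\psi=\phi'\pi .$$
A filler exists. Indeed, the endomorphism spectrum of $h$ in the arrow category is the homotopy pullback
$$\operatorname{Hom}(M',M')\times_{\operatorname{Hom}(M',A')}\operatorname{Hom}(A',A').$$
By the Mayer–Vietoris sequence, $(\phi',f^k)$ lifts to the $\Bbbk$-homology of this pullback. The fibre functor sends such a lift to a filler.

For any filler $\psi$, the exact sequence
$$\Bbbk(M',A)\to\Bbbk(M,A)\to\Bbbk(\Sigma^{-1}A',A)$$
intertwines $\Delta_{\phi'}$, $\Delta_\psi$ and $\Delta_{f^k}$. The outer two operators are locally nilpotent, so $\Delta_\psi$ is too.

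It remains to correct $\psi$ so that it becomes a power of $x_M$ after inverting $N$. Put
$$\nu=x_M^k-\psi\in\Bbbk(M,M)[1/N].$$
Then $\pi\nu=0$ and $\nu\iota=0$. The first equation shows that $\nu$ factors through $\iota$, and the second then gives $\nu^2=0$. Also $\nu$ commutes with $\psi$, because $x_M$ does.

Choose $l$ so large that $l\nu$ is the image of some $\tilde\nu\in\Bbbk(M,M)$ with $\pi\tilde\nu=0$ and $\tilde\nu\iota=0$. Then
$$\phi=\psi^l+\tilde\nu\psi^{l-1}$$
is a filler of $(f^{kl},\phi'^{\,l})$. Hence $\Delta_\phi$ is locally nilpotent, as above. After inverting $N$ we have $\phi=(\psi+\nu)^l=x_M^{kl}$. So $\phi$ is good.

*Step 3.* Choose $s:\mathcal P\to M$ and $r:M\to\mathcal P$ with $rs=1$ and $M$ finitely built from $A$. By Steps 1 and 2, there is a good $\phi$ on $M$, of some exponent $k$, with $\alpha r\phi=f^k\alpha r$. Then $v=r\phi s$ has the required properties. ∎

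*Proof of Theorem 3.1.* Put $E=\operatorname{Hom}(A,A)$. Applying $-\otimes A$ and then the left inverse in hypothesis 1 gives a map of graded spectra
$$\lambda:\operatorname{Hom}(\mathcal P,A)\to E\qquad\text{with}\qquad\lambda\circ\alpha_*\simeq\zeta_A.\tag{3.1}$$

Let $\Gamma$ be the endomorphism ring spectrum of the graded spectrum $E$. Thus $\Gamma=\bigvee_i\Gamma_i$, where $\Gamma_i=\prod_j\operatorname{map}(E_j,E_{i+j})$. Left multiplication minus right multiplication is a map of graded spectra $\operatorname{ad}:E\to\Gamma$. By (2.2),
$$\operatorname{ad}\circ\,\zeta_A\simeq0.\tag{3.2}$$

*Step 1: a self-map of $A$.* Give $R_w$ a finite CW structure with no cells below dimension $b$, and let $F$ be its $(d-2)$-skeleton. The quotient $R_w/F$ is $(d-1)$-connective. Hence the Hurewicz map
$$\pi_d(R_w/F)\to H_d(R_w/F)\cong H_d(R_w)$$
is onto. Pull back a map $S^d\to R_w/F$ representing $u$ along $R_w\to R_w/F$. This gives a cofibre sequence
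$$F\to G\xrightarrow{\rho}S^d\xrightarrow{a}\Sigma F$$
and a map $g:G\to R_w$ sending the generator of $H_d(G)\cong\mathbb Z$ to $u$.

The group $\pi_d(\Sigma F)$ is built from subquotients of stable stems in degrees $1,\dots,d-1-b$. These stems are finite, and $p$-torsion first occurs in degree $2p-3$. So $a$ is killed by a power of $N$. Choose $s\in\pi_d(G)[1/N]$ with $\rho s=1$, and put
$$x=gs\in\pi_d(R_w)[1/N].$$
Its Hurewicz image is $u$.

By hypothesis 4, the map $\alpha_*g:G\to|A|_w$ is null on $F$, so it factors through $\rho$. Applying $\lambda$, we obtain $f_0\in\pi_d(E_w)$ with
$$\zeta_A\circ g\simeq f_0\circ\rho.\tag{3.3}$$
Composing with $s$ shows that $f_0=x_A$ after inverting $N$.

*Step 2: descent in complex bordism.* By (3.2) and (3.3), the map $\operatorname{ad}(f_0):S^d\to\Gamma_w$ becomes null after precomposition with $\rho$. It therefore factors through $a:S^d\to\Sigma F$.

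Let $Y$ be the $(d-2)$-skeleton of $\Sigma F$. The quotient $\Sigma F/Y$ is a wedge of $(d-1)$-spheres, and $\pi_1MU=0$. Hence $MU_d(Y)\to MU_d(\Sigma F)$ is onto. So the $MU$-Hurewicz image of $\operatorname{ad}(f_0)$ lies in the image of $MU_d(Y)\to MU_d(\Gamma_w)$.

Let $z\in MU_*(E_j)$. It comes from $MU_*(Z)$ for some map $Z\to E_j$ with $Z$ finite. Then $\operatorname{ad}(f_0)^r z$ lies in the image of the map on $MU_*$ induced by
$$Y^{\wedge r}\wedge Z\to\Gamma_w^{\wedge r}\wedge E_j\to E_{j+rw}.$$
The source has dimension at most $r(d-2)+\dim Z$. The target is $(\sigma(j+rw)-\kappa)$-connective. Since $d-2<\sigma w$, this map is null for large $r$.

Thus $\operatorname{ad}(f_0)$ is locally nilpotent on $MU(A,A)$. Lemma 3.2 with $\Bbbk=MU$ gives a power $k_1$ of $N$ and a class $\tilde v\in MU_*(R)$ with
$$\alpha\tilde v=f_0^{k_1}\alpha\quad\text{in }MU(\mathcal P,A).$$

*Step 3: descent in homotopy.* The right side of the last equation comes from a homotopy class. We can therefore define
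$$f_1=\lambda(f_0^{k_1}\alpha)\in\pi_*(E).$$
After inverting $N$, (3.1) gives $f_1=\lambda(\alpha x^{k_1})=x_A^{k_1}$. The $MU$-Hurewicz image of $f_1$ is $\lambda(\alpha\tilde v)=\zeta_A(\tilde v)$.

By (3.2), the $MU$-Hurewicz image of $\operatorname{ad}(f_1)\in\pi_*\Gamma$ is zero. So $\operatorname{ad}(f_1)$ is nilpotent by (F5).

Now apply Lemma 3.2 with $\Bbbk=\mathbb S$ to $x^{k_1}$ and $f_1$. We obtain $v\in\pi_*R$ that equals $x^{k_1k_2}$ after inverting $N$, for some power $k_2$ of $N$. Its Hurewicz image equals $u^{k_1k_2}$ after inverting $N$. ∎

## 4. A vanishing line

We need the classes $u_i$ with small index to be nilpotent over $\mathbb Z$. This is predicted by the conjecture of [GOR]; see [BGHW] for results on that conjecture over $\mathbb Q$. We prove a connectivity estimate by pulling turnbacks through full twists, a technique from [R, W].

**Proposition 4.1.** *Let $c=\lceil n/2\rceil$. There is a constant $\kappa$ such that $R(n)_j$ is $\big(\frac c{c+1}j-\kappa\big)$-connective for all $j$.*

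*Consequently, for $1\le i\le c$ and $k\ge1$, every element of $\pi_*R(n)$ or $H_*R(n)$ of bidegree $k(2i-2,2i)$ is nilpotent.*

*Proof.* Say that a complex has *height at least $h$* if it is homotopy equivalent to a finite complex with terms $\Sigma^tq^j\delta$, where $\delta$ is circle-free and $t-\frac c{c+1}j\ge h$. This property is closed under extensions. Gluing on a fixed flat tangle creates a bounded number of circles, so it lowers the bound $h$ by at most a constant.

Let $\cup_i$ be the elementary cup tangle between $r-2$ and $r$ points. Then
$$\Theta_r\otimes\cup_i\simeq\Sigma^{2r-2}q^{2r}\,\cup_i\otimes\,\Theta_{r-2}.\tag{4.1}$$
To see this, pull the cup through the full twist. This uses two Reidemeister I moves and $2(r-2)$ Reidemeister II moves, as in [SW, §5]. In the normalization of (F3), these contribute $\Sigma q^2$ and $\Sigma q$ each, respectively.

The shift in (4.1) changes height by $\lambda_r=2(r-c-1)/(c+1)$. Put
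$$b_r=\min_{a\in\mathbb Z,\ 0\le a\le r/2}\ \frac{2a(r-a-c)}{c+1}.$$
Then $b_r\le0$ for all $r$, and $b_n=0$. The identity
$$(r-c-1)+a(r-2-a-c)=(a+1)(r-a-1-c)$$
shows that $\lambda_r+b_{r-2}\ge b_r$.

We claim that there are constants $\kappa_r$ such that $\Theta_r^{\otimes k}$ has height at least $kb_r-\kappa_r$ for all $k\ge0$. This is clear for $r=0,1$.

For $r\ge2$, the cone of $1_r\to\Theta_r$ is equivalent to a fixed finite complex of shifts of flat tangles $\cup_i\otimes\gamma$. By (4.1) and induction on $r$, the complex
$$\operatorname{Cone}\big(\Theta_r^{\otimes l}\to\Theta_r^{\otimes (l+1)}\big)=\Theta_r^{\otimes l}\otimes\operatorname{Cone}(1_r\to\Theta_r)$$
has height at least
$$l(\lambda_r+b_{r-2})-\kappa_r\ \ge\ lb_r-\kappa_r,$$
for some $\kappa_r\ge0$ independent of $l$. The complex $\Theta_r^{\otimes k}$ is an iterated extension of $1_r$ and these cones for $l<k$. Since $b_r\le0$, the claim follows.

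Thus all $\Theta_n^{\otimes k}$ have height at least $-\kappa_n$. For circle-free $\delta$, the complex $|\delta|$ lies in homological degree $0$ and in weights between $0$ and $2n$. Passing to the colimit over $k$ gives the stated vanishing for $H_*R(n)$. The Hurewicz theorem gives it for homotopy.

The last assertion follows because $(i-1)/i<c/(c+1)$ for $i\le c$. ∎

## 5. The simple module

Fix $m\ge1$, and put
$$\sigma=\frac m{m+1},\qquad\ell(t,j)=t-\sigma j.$$
Applying $\ell$ to the bidegrees of Hogancamp's generators gives
$$\ell(u_r)=\frac{2(r-m-1)}{m+1},\qquad\ell(\xi_r)=-1+\frac{2(r-m)}{m+1}.\tag{5.1}$$

We construct an object $\mathcal L\in\mathcal C_m$ such that $|\mathcal L|$ is $\mathbb S$, concentrated in weight $0$. Put $\mathcal L_0=\mathcal P_m$. For $i\ge1$, let $\mathcal L_i$ be the cofibre of the evaluation map
$$|\mathcal L_{i-1}|_i\wedge q^i\mathcal P_m\to\mathcal L_{i-1}.$$
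By (2.1), this kills weight $i$ and leaves lower weights unchanged. Put $\mathcal L=\operatorname{colim}_i\mathcal L_i$, and let $\epsilon:\mathcal P_m\to\mathcal L$ be the natural map.

The layers of this filtration have the form
$$B_i\wedge q^i\mathcal P_m,\tag{5.2}$$
where $B_0=\mathbb S$ and each $B_i$ is a finite spectrum. Put $B_i=0$ for $i<0$, and write $L=C_*\mathcal L$.

**Lemma 5.1.**

(a) *The map $\epsilon\otimes\mathcal L$ has a left homotopy inverse.*

(b) *Let $M\in\mathcal C_m$, and suppose that $|M|_j\simeq0$ for all but finitely many $j$. Then $M$ has a finite filtration with layers $|M|_j\wedge q^j\mathcal L$, in which the lowest weight is the last quotient. The same holds for complexes in the localizing subcategory generated by the $q^jP_m$, with $L$ in place of $\mathcal L$.*

*Proof.* Let $\mathcal C_m^{>0}$ be the localizing subcategory generated by the $q^i\mathcal P_m$ with $i>0$. By (5.2), it contains both $\operatorname{Cone}(\epsilon)$ and $\operatorname{Cone}(\epsilon)\otimes\mathcal L$.

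(a) The mapping spectrum from any object of $\mathcal C_m^{>0}$ to $\mathcal L$ is contractible. Hence the connecting map $\operatorname{Cone}(\epsilon)\otimes\mathcal L\to\Sigma\mathcal L$ is null, and the cofibre sequence splits.

(b) Let $j$ be the top weight of $|M|$. The mapping spectrum from any object of $q^j\mathcal C_m^{>0}$ to $M$ is contractible. So the evaluation map $|M|_j\wedge q^j\mathcal P_m\to M$ extends over $|M|_j\wedge q^j\mathcal L$. Taking the cofibre of this extension kills weight $j$ of $|M|$ and leaves the other weights unchanged. Now induct on the number of nonzero weights. The proof for complexes is identical. ∎

**Lemma 5.2.** *There is a constant $\kappa$ such that $B_i$ has dimension at most $\sigma i+\kappa$ for all $i$.*

*Proof.* Write $[-,-]$ for morphisms in the derived category. Among the layers of $L$ coming from (5.2), only the $i$-th has nonzero maps to suspensions of $q^iL$. Therefore
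$$[L,\Sigma^tq^iL]\cong H^t(B_i;\mathbb Z).$$
It suffices to show that this group vanishes when $\ell(t,i)$ exceeds some constant.

Let $\bar P$ be the Koszul complex of $u_2,\dots,u_m$ acting on Hogancamp's model of $P_m$. It is finitely built from $P_m$, so $[\bar P,\Sigma^tq^iL]$ is nonzero for only finitely many $(t,i)$. Choose $\kappa$ so that it vanishes whenever $\ell(t,i)>\kappa$.

By the equivariance in (F4),
$$|\bar P|\simeq W_m/(u_2,\dots,u_m)=\mathbb Z[u_1]/(u_1^2)\otimes\Lambda[\xi_2,\dots,\xi_m],$$
with some differential. Lemma 5.1(b) gives a triangle
$$J\to\bar P\to L\to\Sigma J.$$
Here $J$ is a finite iterated extension of objects $\Sigma^aq^bL$, where $(a,b)$ ranges over the bidegrees of the monomials other than $1$ in the displayed complex. By (5.1), each of $u_1,\xi_2,\dots,\xi_m$ has $\ell\le-1$. So every such $(a,b)$ satisfies $b>0$ and $\ell(a,b)\le-1$.

We show by induction on $i$ that $[L,\Sigma^tq^iL]=0$ when $\ell(t,i)>\kappa$. This holds for $i<0$. Consider the exact sequence
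$$[\Sigma J,\Sigma^tq^iL]\to[L,\Sigma^tq^iL]\to[\bar P,\Sigma^tq^iL].$$
The right group vanishes by the choice of $\kappa$. The left group is built from subquotients of the groups $[L,\Sigma^{t-a-1}q^{i-b}L]$. These vanish by induction, since $i-b<i$ and
$$\ell(t-a-1,i-b)=\ell(t,i)-\ell(a,b)-1\ge\ell(t,i)>\kappa.$$
Hence the middle group vanishes. ∎

**Lemma 5.3.** *Let $n>m$, and put $A=\Psi(\mathcal L)\in\mathcal C_n$.*

(a) *Each $|A|_j$ is a finite spectrum. The homology of $|A|$ is supported in the bidegrees of the monomials of*
$$\mathbb Z[u_{m+1},\dots,u_n]\otimes\Lambda[\xi_{m+1},\dots,\xi_n].$$

(b) *There is a constant $\kappa'$ such that $\operatorname{Hom}(A,A)_j$ is $(\sigma j-\kappa')$-connective for all $j$.*

*Proof.* (a) By (5.2), $A$ has an exhaustive filtration with layers $B_i\wedge q^i\mathcal P_n$. Only the layers with $i\le j$ contribute to $|A|_j$, so this spectrum is finite.

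Apply $q\operatorname{Tr}$ to the filtration of $P_r$ in (F3). The first step becomes $P_{r-1}$, by a Reidemeister I move. For the other layers we have
$$\operatorname{Tr}\big((P_{r-1}\sqcup1_1)\otimes e_{r-1}\cdots e_s\big)\simeq P_{r-1}\otimes e_{r-2}\cdots e_s .$$
This is $P_{r-1}$ if $s=r-1$, and is contractible otherwise. By the shifts listed in (F3), the complex $q\operatorname{Tr}P_r$ thus has an exhaustive filtration with one layer $\Sigma^aq^bP_{r-1}$ for each monomial of bidegree $(a,b)$ in $\mathbb Z[u_r]\otimes\Lambda[\xi_r]$.

For any complex $M$ on $r-1$ strands, it follows that
$$|P_r\otimes(M\sqcup1_1)|\simeq|q\operatorname{Tr}(P_r)\otimes M|$$
is filtered by the same shifts of $|P_{r-1}\otimes M|$. Apply this with $M=L\sqcup1_{r-1-m}$ for $r=n,n-1,\dots,m+1$. Since $|P_m\otimes L|\simeq\mathbb Z$, this proves (a).

(b) For $r>m$, (5.1) gives $\ell(u_r)\ge0$ and $\ell(\xi_r)\ge-1$. By (a), $|A|_j$ is therefore $(\sigma j-n)$-connective.

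The spectrum $\operatorname{Hom}(A,A)_j$ is the limit of a tower with layers $\operatorname{map}(B_i,|A|_{i+j})$. By Lemma 5.2, each layer has connectivity at least
$$\sigma(i+j)-n-(\sigma i+\kappa)=\sigma j-n-\kappa .$$
This bound is independent of $i$. By the Milnor exact sequence, the limit is $(\sigma j-n-\kappa-1)$-connective. ∎

## 6. Proof of Theorem A

We use strong induction on $n$. The statement is vacuous for $n=1$. For $n=2$ it is [SW, Theorem 1.4(1)]. Let $n\ge3$, and put
$$m=\lfloor n/2\rfloor,\qquad A=\Psi(\mathcal L),\qquad\alpha=\Psi(\epsilon):\mathcal P_n\to A.$$
We check the hypotheses of Theorem 3.1 for $u=u_n$, so that $d=2n-2$ and $w=2n$.

**Hypothesis 1.** The map $\alpha\otimes A$ is equivalent to $\Psi(\epsilon\otimes\mathcal L)$. It has a left inverse by Lemma 5.1(a).

**Hypothesis 2.** By induction, there are classes $y_2,\dots,y_m\in\pi_*R(m)$ lifting powers of $u_2,\dots,u_m$. Since $m\le\lceil n/2\rceil$, Proposition 4.1 shows that the classes $\Psi(y_i)\in\pi_*R(n)$ are nilpotent. Replace each $y_i$ by a power so that $\Psi(y_i)=0$. Define
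$$K_1=\mathcal P_m,\qquad K_i=\operatorname{Cone}(y_i)\otimes K_{i-1}\quad(2\le i\le m).$$
Each $\Psi\operatorname{Cone}(y_i)$ splits as the sum of $\mathcal P_n$ and a shift of $\mathcal P_n$. Hence $\mathcal P_n$ is a retract of $\Psi(K_m)$. It suffices to show that $K_m$ is finitely built from $\mathcal L$.

By (F4) and the long exact sequences, each $H_*|K_i|$ is a finitely generated module over $\mathbb Z[u_2,\dots,u_m]$. Here the ring acts by precomposition on $|K_i|\simeq\operatorname{Hom}(\mathcal P_m,K_i)$.

The object $K_i$ is the cone of $\zeta_{K_{i-1}}(y_i)$. By (2.2), this map acts on $H_*|K_{i-1}|$ as a power of $u_i$. So, up to shifts, $H_*|K_i|$ is an extension of the kernel and cokernel of that power. Inductively, $u_2,\dots,u_i$ act nilpotently on $H_*|K_i|$.

Thus $H_*|K_m|$ is a finitely generated abelian group. Each $|K_m|_j$ is a finite spectrum, so all but finitely many of them are contractible. By Lemma 5.1(b), $K_m$ is finitely built from $\mathcal L$.

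**Hypothesis 3.** Use Lemma 5.3(b) with $\sigma=m/(m+1)$. The inequality $2n-4<2n\sigma$ is equivalent to $n<2(m+1)$, which holds.

**Hypothesis 4.** Every generator in Lemma 5.3(a) has weight at least $2m+2>n$. A monomial of weight $2n$ is therefore a single generator, namely $u_n$ or $\xi_{n-1}$. These have homological degrees $2n-2$ and $2n-3$. So $|A|_{2n}$ is $(2n-3)$-connective.

By (2.1), we may take $b=n-1$ in Theorem 3.1. The condition $2p-2\le d-b$ becomes $p\le(n+1)/2$, so we may take $N=N_n$. We obtain a power $k$ of $N_n$ and a class
$$v_n\in\pi_{(2n-2)k}\big(R(n)_{2nk}\big)$$
whose Hurewicz image differs from $u_n^k$ by torsion.

There is no torsion in this bidegree. Indeed, for $n\ge3$, every generator of $W_n$ other than $u_n$ has bidegree $(t,j)$ with $t<\frac{n-1}{n}j$. So $u_n^k$ is the unique monomial of top homological degree in weight $2nk$. The homology in that bidegree is then a subgroup of $\mathbb Z$. Hence $v_n$ lifts $U_n^k$.

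Finally, let $2\le j<n$. By induction, a power of $U_j$ lifts on $\mathcal P_j$, with exponent a power of $N_j$. Apply $\Psi:\mathcal C_j\to\mathcal C_n$. By (F4), after a possible change of sign, this gives a lift of the same power of $U_j$ on $\mathcal P_n$. Since $N_j$ divides $N_n$, we can raise all these lifts to a common exponent that is a power of $N_n$. ∎

## 7. Applications

*Proof of Theorem B.* Put $c=\lceil n/2\rceil$. We have
$$C_*\mathcal Q_n\simeq\bigotimes_{j=c+1}^n\operatorname{Cone}(U_j^k).$$
Since $p_n$ is idempotent, this gives the stated Euler characteristic.

By the octahedral axiom, the cone of any power of $U_j$ is finitely built from $\operatorname{Cone}(U_j)$. For $j\le c$, the map $U_j$ is nilpotent by Proposition 4.1, so $P_n$ is a retract of such a cone. It follows that $C_*\mathcal Q_n$ lies in the thick subcategory generated by the shifts of $\bigotimes_{j=2}^n\operatorname{Cone}(U_j)$. By (F4), it is a perfect complex over $H_{2n}$.

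The ring $H_{2n}$ is non-negatively graded. Its degree zero part is a product of copies of $\mathbb Z$, indexed by the circle-free diagrams. Its finitely generated graded projective modules are therefore sums of shifts of diagram modules. So $C_*\mathcal Q_n$ is equivalent to a finite complex $Q_\bullet$ of diagram modules.

We now show that any bounded below spectral module $\mathcal Q$ with such a chain complex is a finite cell module. This applies to $\mathcal Q_n$, which is connective. We induct on the length of $Q_\bullet$.

If $Q_\bullet=0$, then $\mathcal Q\simeq0$ by the Hurewicz theorem. Otherwise, let $Q_a$ be the lowest nonzero term. The Hurewicz theorem gives $\pi_a\mathcal Q\cong H_a(Q_\bullet)$. Hence the inclusion $\Sigma^aQ_a\to Q_\bullet$ is induced by a map to $\mathcal Q$ from a finite wedge of cells $\Sigma^aq^j\delta$. The cofibre of this map is bounded below and has the shorter chain complex $Q_{>a}$. It is finite by induction, and so $\mathcal Q$ is finite. ∎

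*Proof of Theorem C.* Up to a grading shift, $X$ is obtained by inserting one spectral projector into each component of the cabled link diagram. This follows from gluing and the description of $\mathcal P_n$ as a colimit of twists [SW, Theorem 1.2]. Each $X^j$ is a finite spectrum.

The maps of Theorem A, applied to each inserted projector, give graded self-maps of $X$. On homology they define an action of a polynomial ring $S$ over $\mathbb Z$ in finitely many variables. By (F4) and $U_1^2\simeq0$, the $S$-module $H_*(X;\mathbb Z)$ is finitely generated.

(1) The Hurewicz image is an $S$-submodule. The quotient by it is a torsion group, since the rational stable Hurewicz map is an isomorphism. This quotient and the torsion subgroup of $H_*(X;\mathbb Z)$ are both finitely generated over $S$. Hence a single positive integer $N_X$ kills both.

After inverting $N_X$, the homology of each $X^j$ is free and spherical. Choosing a basis gives a map from a wedge of localized spheres to $X^j[1/N_X]$. It is an isomorphism on homology, and hence an equivalence.

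(2) If $p\nmid N_X$, all mod $p$ operations of positive degree vanish by (1).

Suppose that $p\mid N_X$. By the universal coefficient theorem, $H_*(X;\mathbb F_p)$ has finitely many homogeneous generators over $S$. They lie in finitely many of the finite spectra $X^j$. The dual of a Steenrod operation of degree $D$ preserves quantum degree and lowers homological degree by $D$. For large $D$ it therefore kills all the generators.

The dual operation is $S$-linear, because the variables of $S$ act by maps of spectra of even degree. So it vanishes identically. Take $D_X$ to be the largest of the resulting bounds over the finitely many primes dividing $N_X$. ∎

**Remark.** Theorem C does not follow from a bound on homological width. Suppose that a power of $u_j$ is a boundary in $W_n$. Set the other variables $u_i$ equal to zero. We find that some $d(\xi_{i_1}\cdots\xi_{i_s})$ contains a pure power $u_j^r$. Comparing bidegrees gives $2r=3s+1$ and $2jr\le s(2n+2)$, so $j<2(n+1)/3$.

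For $n\ge5$, the classes $u_n^{(n-1)k}$ and $u_{n-1}^{nk}$ are therefore nonzero for all $k$. They have the same quantum degree, and their homological degrees differ by $2k$. So the widths of the $X^j$ are already unbounded for the $n$-colored unknot.
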